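# Sharp wheel conditions and Serre relations for quantum loop groups of arbitrary quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neguţ proved that the shuffle algebra of an arbitrary quiver with parameters is cut out by conditions on derivatives of unspecified order, and that the quantum loop group is presented by recursively chosen dual relations. We give explicit, non-recursive versions of both theorems. Conditions and relations are needed only at dimension vectors $d$ of the covering quiver that satisfy the Le Bruyn–Procesi inequalities. Only derivatives of order at most $-\chi(d,d)/2$ occur, where $\chi$ is the Euler form, and this bound is optimal. We also compute the Hilbert series of the local wheel ideals. Our extremal examples disprove, for every $m\ge2$ and every parity sequence, a conjecture of Neguţ and Tsymbaliuk on quantum toroidal $\mathfrak{gl}_{m|m}$.

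## 1. Introduction

### 1.1. Setting

Let $\mathbb K$ be a field of characteristic $0$. The algebras below commute with extension of scalars, so we assume that $\mathbb K$ is algebraically closed. Fix a finite set $I$ of colours and functions
$$\zeta_{ij}(x)=\tilde\zeta_{ij}(x)/(1-x)^{\delta_{ij}},\qquad 0\ne\tilde\zeta_{ij}\in\mathbb K[x^{\pm1}].$$
The algebra $\widetilde U$ is generated by the coefficients of $e_i(z)=\sum_k e_{i,k}z^{-k}$, subject to
$$e_i(z)e_j(w)\,\zeta_{ji}(w/z)=e_j(w)e_i(z)\,\zeta_{ij}(z/w).$$
When $i=j$, both sides are first multiplied by $z-w$.

For $\mathbf n\in\mathbb N^I$, let $V_{\mathbf n}$ be the space of Laurent polynomials in $n_i$ variables of each colour $i$ that are symmetric in each colour. The homomorphism $\Upsilon$ from $\widetilde U$ to the big shuffle algebra $V=\bigoplus V_{\mathbf n}$ is
$$\Upsilon(e_{i_1,k_1}\cdots e_{i_n,k_n})=\operatorname{Sym}\Big[z_1^{k_1}\cdots z_n^{k_n}\prod_{a<b}\zeta_{i_ai_b}(z_a/z_b)\Big].$$
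Put $S=\operatorname{Im}\Upsilon$ and $K=\operatorname{Ker}\Upsilon$. Then $S$ is the shuffle algebra, and $\widetilde U/K$ is the positive half of the quantum loop group. The problem is to describe $S$ by *wheel conditions* and to find generators of $K$.

### 1.2. What was known

For arbitrary $\zeta$, the best results I know are those of Neguţ [N1].

- Theorem 1.2 of [N1] says that $S$ is the annihilator of $K$ under a residue pairing.
- Theorem 1.8 says that $S$ is cut out by ideals supported on lines $\mathbb K^\times p$. They involve a "large enough" power of the ideal of the line. The exponent comes from Krull's intersection theorem, and no bound is given.
- Theorem 1.10 says that $K$ is generated by finite sets, chosen recursively to be dual to these ideals.

The only restriction obtained on $p$ is that it contain an oriented cycle.

Explicit answers are known case by case: for preprojective $K$-theoretic Hall algebras [N2, NSS], symmetric Cartan matrices [N3], toric Calabi–Yau threefolds [N4], and the further families surveyed in [NT, §1.1].

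Recently, Neguţ and Tsymbaliuk [NT] treated the orthosymplectic types. They found a first-derivative condition in seven variables, the "scary wheel", and expressed the hope of understanding such wheels in a general framework. They also conjectured [NT, §1.3] that the shuffle realization of quantum toroidal $\mathfrak{gl}_{m|m}$ is given by vanishing at the usual wheels of lengths $3$ and $4$ and at two wheels of length $2m$.

### 1.3. New results

**Digraphs.** Let $G$ be a finite digraph, with multiple arrows allowed. Let $B_G=\mathbb Q[u_a-u_b]$ be the graded ring generated by the differences of variables indexed by the vertices. Let $\mathfrak m$ be its homogeneous maximal ideal.

For an arrow $e:a\to b$ put $u_e=u_a-u_b$, and for a set $\Phi$ of arrows put $u_\Phi=\prod_{e\in\Phi}u_e$. A *feedback set* is a set of arrows meeting every oriented cycle. Define
$$J_G=(u_\Phi:\Phi\text{ a feedback set})\subset B_G .$$
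If $G$ has a loop, then $J_G=0$. If $G$ is loopless, with $m_{ab}$ arrows $a\to b$, then $J_G$ is generated by the polynomials
$$f_\sigma=\prod_{a<_\sigma b}(u_a-u_b)^{m_{ab}},\qquad \sigma\text{ a total order on the vertices.}$$

**Configurations.** The *covering quiver* has vertex set $I\times\mathbb K^\times$. The number $m_{vw}$ of arrows from $v=(i,x)$ to $w=(j,y)$ is the order of vanishing of $\tilde\zeta_{ij}$ at $x/y$.

A *configuration* $p$ is a finite family $(i_a,p_a)_{a\in Y}$ of such vertices. Let $d_v$ be the number of times $v$ occurs in it. Let $G_p$ be the loopless digraph on $Y$ with $m_{ab}=m_{(i_a,p_a),(i_b,p_b)}$ for $a\neq b$, and let $N$ be its number of arrows.

Call $p$ **admissible** if $|Y|\ge2$, the digraph $G_p$ is strongly connected, and
$$d_v\le\sum_w m_{vw}d_w,\qquad d_v\le\sum_w m_{wv}d_w\qquad\text{for all }v.\tag{1}$$
For given colours there are finitely many admissible $p$ up to scaling. Apart from proper multiples of an oriented cycle, the admissible $d$ are exactly the dimension vectors of simple representations of dimension at least $2$ [LP, Theorem 4]. Put
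$$\beta(p)=N-|Y|+1,\qquad \rho(p)=\Big\lfloor \tfrac12\Big(N-\sum_v d_v^2\Big)\Big\rfloor .$$
For the Euler form $\chi(d,d)=\sum d_v^2-\sum m_{vw}d_vd_w$ we have $\rho(p)\le\lfloor-\chi(d,d)/2\rfloor$, with equality if the covering quiver has no loops.

**Wheel conditions.** Let $R\in V_{\mathbf n}$. Choose distinct variables $z_a$ of colours $i_a$, for $a\in Y$; if there are too few variables, there is no condition. Substitute $z_a=p_au_a$, fix $o\in Y$, and take the Taylor expansion
$$R=\sum_{k\ge0}R_k .$$
Here $R_k$ is homogeneous of degree $k$ in the $u_a-u_o$. Its coefficients lie in the ring $E$ of Laurent polynomials in $u_o$ and the unused variables.

Order $Y$, and let $\Delta_p$ be the product of the $u_a-u_b$ over all $a<b$ with $(i_a,p_a)=(i_b,p_b)$. The wheel condition at $p$ is
$$\Delta_pR_k\in J_{G_p}\otimes_{\mathbb Q}E\qquad\text{for }0\le k\le\rho(p).\tag{$\mathrm W_p$}$$

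**Theorem A.** *For arbitrary $\zeta$, an element $R\in V_{\mathbf n}$ lies in $S$ if and only if it satisfies $(\mathrm W_p)$ for every admissible $p$.*

For a chordless oriented cycle, $\rho=0$ and $(\mathrm W_p)$ is the Feigin–Odesskii vanishing condition. The scary wheel has $7$ vertices and $9$ arrows, so $\rho=1$, which is the order found in [NT].

**Relations.** Put $\epsilon_{ab}=\epsilon_{ba}=z_a-z_b$ if $a<b$ have the same colour, and $\epsilon_{ab}=1$ for different colours. With $u_a=z_a/p_a$, define Laurent polynomials
$$\varphi_{ab}=\epsilon_{ab}\,\zeta_{i_ai_b}(z_a/z_b),\qquad \eta_{ab}=\varphi_{ab}/(u_a-u_b)^{m_{ab}}.\tag{2}$$
A *syzygy of degree $D$* is a family of homogeneous $s_\sigma\in B_{G_p}$, of degrees $D-\deg f_\sigma$, with $\sum_\sigma s_\sigma f_\sigma=0$.

**Theorem B.** *For arbitrary $\zeta$, the two-sided ideal $K$ is generated by the coefficients of the series*
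$$\sum_{\sigma=(a_1,\dots,a_n)}s_\sigma\cdot\prod_{a<_\sigma b}\eta_{ba}\cdot e_{i_{a_1}}(z_{a_1})\cdots e_{i_{a_n}}(z_{a_n}).\tag{3}$$
*Here $p$ runs over the admissible configurations up to scaling, and $(s_\sigma)$ runs over a $\mathbb Q$-basis of the syzygies of each degree $D$ with $\beta(p)/2<D\le\beta(p)$.*

Thus the conditions and relations at $p$ are read off from finite integer matrices that depend only on the multiplicities $m_{ab}$ and $d_v$. I do not claim that the resulting lists are irredundant.

**Counting conditions.** Call a set $F$ of arrows *cyclic* if it is a union of oriented cycles, possibly empty. Let $C_F$ be the cone of nonnegative circulations supported on $F$, and put $\beta(F)=\dim C_F$. Let $c(F)$ be the number of vertices of the contraction $G/F$. For a pointed cone $C$, let $g(C;t)$ be Stanley's toric $g$-polynomial of a polytopal cross-section.

**Theorem C.** *For every strongly connected loopless digraph $G$,*
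$$\sum_k\dim(B_G/J_G)_k\,t^k=\sum_{\emptyset\ne F\text{ cyclic}}(-1)^{\beta(F)-1}\frac{g(C_F;t)}{(1-t)^{c(F)-1}} .$$

When all $d_v\le1$, this gives the exact number of independent conditions of each order in $(\mathrm W_p)$.

**Optimality.** Let $m\ge2$ and $I=\mathbb Z/2m$. Choose signs $s_i=\pm1$ with $\sum s_i=0$, and $q,\kappa\in\mathbb K^\times$ with $q$ not a root of unity. The quiver of quantum toroidal $\mathfrak{gl}_{m|m}$ has the following arrows and parameters ([NT] writes $d$ for $\kappa$):

- an arrow $i-1\to i$ with parameter $(q\kappa)^{-s_i}$;
- an arrow $i\to i-1$ with parameter $(q/\kappa)^{-s_i}$;
- a loop at $i$ with parameter $q^{2s_i}$, whenever $s_i=s_{i+1}$.

Up to a monomial, $\tilde\zeta_{ij}(x)=\prod(1-xt)$, the product being over the parameters $t$ of the arrows $i\to j$. Define $\ell$ by $2\ell=2m+\#\{i:s_i=s_{i+1}\}$.

**Theorem D.** *For this quiver and every $k\ge2$, put $\mathbf n=(k,\dots,k)$. There are an admissible configuration $p$ with $\rho(p)=\ell(k-1)$ and an element $R\in V_{\mathbf n}\setminus S$ that satisfies every condition of Theorem A except the one of top order $\rho(p)$ at $p$ (and at its rescalings and relabellings). Moreover, $K_{\mathbf n}$ is not contained in the ideal generated by relations of smaller length.*

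So the bound $\rho$ is attained infinitely often for a single quiver, and no list of wheel conditions in boundedly many variables describes its shuffle algebra.

In particular, $R$ vanishes at every ordinary wheel but is not in the image of $\Upsilon$. **Hence the conjecture of [NT, §1.3] is false for all $m\ge2$ and all parity sequences.** The monomial normalizations in [NT], including the half-integral ones, change $S_{\mathbf n}$ only by an overall monomial, so they do not affect this conclusion.

### 1.4. Method and credit

The reduction to digraphs in Section 2 and the shape of (3) follow [N1, §3]; we reprove what we need. The new step identifies the ideals $J_G$ with the multiplicity spaces of a sheaf on the dual of the circulation cone. The bounds then come from the hard Lefschetz theorem.

The idea of studying Hall algebras through the decomposition theorem is due to Meinhardt–Reineke and Davison–Meinhardt [MR, DM]; see [JN] for shuffle algebras. We use the combinatorial form of that theorem [BBFK, BL].

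## 2. Reduction to digraphs

### 2.1. A module of total orders

Let $X$ be a finite set and $A$ a commutative ring with elements $\varphi_{ab}$ for $a\ne b$ in $X$. Let $M$ be the $A$-module generated by symbols $[\sigma]$, one for each total order on $X$, with the relations
$$\varphi_{ba}\,[\cdots ab\cdots]=\varphi_{ab}\,[\cdots ba\cdots]$$
for adjacent transpositions. Define $\mu:M\to A$ by $\mu[\sigma]=\prod_{a<_\sigma b}\varphi_{ab}$. Put $J=\operatorname{Im}\mu$ and $Z=\operatorname{Ker}\mu$.

For $\emptyset\ne Y\subsetneq X$, let $J(Y)\subset A$ be the ideal generated by the analogous products for the orders on $Y$. Let $M^Y\subset M$ be generated by the orders having $Y$ as an initial segment. For $|X|\ge2$ put
$$J'=\bigcap_YJ(Y),\qquad Z'=\sum_Y(Z\cap M^Y),\qquad P=J'/J,\qquad Q=Z/Z'.$$
All these constructions commute with flat base change. We use two instances.

- *Local*, with subscript $G$: here $G$ is a loopless digraph on $X$, the ring is $B_G$, and $\varphi_{ab}=(u_a-u_b)^{m_{ab}}$. We grade $M_G$ by $\deg[\sigma]=\deg f_\sigma$.
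- *Global*, with subscript $X$: here $X$ is an ordered set with $n_i$ elements of colour $i$, the ring is $A_X=\mathbb K[z_a^{\pm1}:a\in X]$, and $\varphi_{ab}$ is given by (2).

In the global case, let $\mathfrak S$ be the group of colour-preserving permutations of $X$, and put $\Delta_X=\prod_{a<b}\epsilon_{ab}$. Let $K'_{\mathbf n}$ be the degree $\mathbf n$ part of the ideal generated by the elements of $K$ of length less than $|X|$.

**Lemma 1.** *We have $S_{\mathbf n}=\{R\in V_{\mathbf n}:\Delta_XR\in J_X\}$. Also, $K_{\mathbf n}/K'_{\mathbf n}$ is the space of coinvariants $(Q_X)_{\mathfrak S}$.*

*Proof.* Let $\mathfrak S$ act by $w(h[\sigma])=w(h)[w\sigma]$. This preserves the relations of $M_X$ up to sign. The map
$$\prod_az_a^{k_a}\,[a_1\cdots a_n]\longmapsto e_{i_{a_1},k_{a_1}}\cdots e_{i_{a_n},k_{a_n}}$$
identifies the coinvariants of the free module on the $[\sigma]$ with the degree $\mathbf n$ part of the free algebra. It matches the two sets of relations, so $(M_X)_{\mathfrak S}=\widetilde U_{\mathbf n}$.

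The map $\mu/\Delta_X$ is equivariant, and $\Upsilon=\operatorname{Sym}\circ(\mu/\Delta_X)$. In characteristic $0$, taking coinvariants is exact, and $\operatorname{Sym}$ identifies coinvariants with invariants. Hence $S_{\mathbf n}=(\Delta_X^{-1}J_X)^{\mathfrak S}$ and $K_{\mathbf n}=(Z_X)_{\mathfrak S}$.

Concatenation maps $M_Y\otimes_{\mathbb K}M_{X\setminus Y}$ onto $M_X^Y$. Its composite with $\mu$ is $\mu\otimes\mu$ times a nonzero Laurent polynomial. So $Z_X\cap M_X^Y$ is the image of $Z_Y\otimes M_{X\setminus Y}+M_Y\otimes Z_{X\setminus Y}$. Therefore the image of $Z'_X$ in $\widetilde U_{\mathbf n}$ is $K'_{\mathbf n}$. ∎

We will use the following *cancellation rule*. If an ideal is extended from a ring not involving a variable $z$, then a monic polynomial in $z$ is a non-zero-divisor modulo that ideal. In particular, for an ideal $\mathfrak a\subset A_Y$,
$$\Delta_XR\in\mathfrak aA_X\ \Longrightarrow\ \Delta_YR\in\mathfrak aA_X.\tag{4}$$

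### 2.2. Localization

A closed point $p$ of $\operatorname{Spec}A_X$ is a configuration indexed by $X$. Let $G=G_p$. The substitution $u_a=z_a/p_a$ makes $A_X$ a flat $B_G$-algebra, and $\mathfrak mA_X$ is the ideal of the line $L_p=\mathbb K^\times p$. The product $\eta=\prod_{a\ne b}\eta_{ab}$ vanishes nowhere on $L_p$. Define
$$\theta_p:M_G\otimes_{B_G}A_X\to M_X,\qquad[\sigma]\mapsto\prod_{a<_\sigma b}\eta_{ba}\,[\sigma].$$
This sends each defining relation to a defining relation times a divisor of $\eta$, and $\mu\theta_p=\eta\mu$. After inverting $\eta$, it is therefore an isomorphism preserving $Z$ and each $M^Y$. Thus, **over $A_X[\eta^{-1}]$,**
$$J_X=J_G,\qquad J'_X=J'_G,\qquad\theta_p:Q_G\xrightarrow{\ \sim\ }Q_X.\tag{5}$$

## 3. The local theorem

**Theorem 2.** *Let $G$ be a loopless digraph with $n\ge2$ vertices and $N$ arrows, and put $\beta=N-n+1$.*

**(a)** *If $G$ is not strongly connected, then $P_G=Q_G=0$.*

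**(b)** *If $G$ is strongly connected, then $P_G$ is concentrated in degrees less than $\beta/2$, and $Q_G$ is concentrated in degrees $D$ with $\beta/2<D\le\beta$.*

**(c)** *Let $G$ be strongly connected. Let $T$ be a set of pairwise non-adjacent vertices, all of whose permutations preserve the numbers $m_{ab}$. Suppose their common out-degree or their common in-degree is less than $|T|$. Let $\Delta_T$ be the Vandermonde product of the $u_a$ for $a\in T$. Then $J'_G\cap\Delta_TB_G\subset J_G$, and $Q_G$ has no nonzero element that is antisymmetric in $T$.*

### 3.1. Cuts

For $\emptyset\neq Y\subsetneq X$, let $c_Y$ be the product of the $u_e$ over the arrows leaving $Y$. The ideals $J(Y)$ and $J(X\setminus Y)$ are generated in independent sets of variables, so their intersection equals their product. Orders beginning with $Y$ then give
$$c_YJ'_G\subset c_Y\,J(Y)\,J(X\setminus Y)\subset J_G.\tag{6}$$
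At a point $u$ whose coordinates are not all equal, take $Y$ to be a level set of $u$. Then $c_Y(u)\ne0$. By the Nullstellensatz, a power of $\mathfrak m$ kills $P_G$.

If $G$ is not strongly connected, some $Y$ has no outgoing arrows. Then $c_Y=1$, so $P_G=0$ by (6). For $a\in Y$ and $b\notin Y$, the relation reads $[\cdots ba\cdots]=\varphi_{ba}[\cdots ab\cdots]$. Hence $M_G=M_G^Y$ and $Q_G=0$. This proves (a).

For the rest of Section 3, $G$ is strongly connected with arrow set $\Omega$. We extend scalars from $\mathbb Q$ to $\mathbb R$, which does not affect the assertions.

### 3.2. Sheaves on the circulation cone

Let $H\subset\mathbb R^\Omega$ be the space of circulations, that is, the kernel of $e\mapsto u_e$. It has dimension $\beta$. The cone $C=H\cap\mathbb R^\Omega_{\ge0}$ is pointed. It spans $H$, because every arrow lies on an oriented cycle. Its faces are the cones $C_F$ for cyclic $F$, and $C_F$ spans $H_F=H\cap\mathbb R^F$. From now on $F,F',F''$ denote cyclic sets.

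The faces of the dual cone are $\tau_F=C^\vee\cap H_F^\perp$, of dimension $\beta-\beta(F)$. The ring of polynomial functions on $\tau_F$ is $\Lambda_F=\operatorname{Sym}(H/H_F)$, with linear functions in degree $1$.

A *sheaf* $\mathcal E$ on this fan consists of graded $\Lambda_F$-modules $\mathcal E(F)$ and compatible restriction maps $\mathcal E(F)\to\mathcal E(F')$ for $F\subset F'$. Write
$$\mathcal E(\partial F)=\varprojlim_{F'\supsetneq F}\mathcal E(F'),\qquad\mathcal E^!(F)=\ker\big(\mathcal E(F)\to\mathcal E(\partial F)\big).$$
A bar over a $\Lambda_F$-module denotes its reduction modulo the homogeneous maximal ideal of $\Lambda_F$.

We use the intersection cohomology sheaves $\mathcal L_F$ of [BBFK, BL]. They have the following properties, where $F'\subsetneq F$ and $\delta=\beta(F)-\beta(F')$.

- **(L1)** $\mathcal L_F(F)=\Lambda_F$, and $\mathcal L_F(F'')=0$ unless $F''\subset F$. The module $\mathcal L_F(F')$ is finitely generated and free, and $\overline{\mathcal L_F(F')}\to\overline{\mathcal L_F(\partial F')}$ is an isomorphism.
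- **(L2)** $\mathcal L_F(F')$ is generated in degrees $k$ with $0\le k<\delta/2$. The Hilbert series of its reduction is $g((C_F/C_{F'})^\vee;t)$.
- **(L3)** $\mathcal L^!_F(F')$ is free. Its generators have degrees $\delta-k$, where $k$ runs over the degrees of the generators of $\mathcal L_F(F')$.

Property (L1) is the definition. Property (L2) is a consequence of hard Lefschetz [Ka]; see [Br, Theorems 2.4 and 2.6]. Property (L3) is Poincaré duality [BBFK, §6], applied to the cone $\tau_{F'}/\tau_F$.

The next lemma is a standard consequence.

**Lemma 3.** *If a nonzero morphism $\mathcal L_F\to\mathcal L_{F'}$ raises degrees by $k$, then $2k\ge\beta(F')-\beta(F)$. If equality holds, then $F=F'$ and the morphism is a scalar.*

*Proof.* Choose a maximal $F''$ at which the morphism is nonzero. There its image lies in $\mathcal L_{F'}^!(F'')$. Some generator, of degree $j$ say, has nonzero image. By (L1)–(L3),
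$$2j\le\beta(F)-\beta(F''),\qquad2(j+k)\ge\beta(F')-\beta(F'').$$
The first inequality is strict unless $F''=F$, and the second is strict unless $F''=F'$. This proves the bound, and shows that equality forces $F''=F=F'$.

In particular, a degree $0$ endomorphism of $\mathcal L_F$ that vanishes at $F$ is zero. Subtracting a scalar gives the last claim. ∎

### 3.3. The sheaf of arrow variables

Define
$$\mathcal A(F)=\operatorname{Sym}(\mathbb R^{\Omega\setminus F})=\mathbb R[x_e:e\notin F],$$
with restriction maps that set variables to zero. The space $H/H_F$ embeds in $\mathbb R^{\Omega\setminus F}$ as the space of circulations of $G/F$. So $\mathcal A$ is a sheaf, $\mathcal A(F)$ is free over $\Lambda_F$, and $x_e\mapsto u_e$ identifies $\overline{\mathcal A(F)}$ with $B_{G/F}$.

We compute $\mathcal A(\partial F)$ one monomial at a time. For a monomial $y\in\mathcal A(F)$, consider the cyclic sets $F'\supsetneq F$ disjoint from its support. Either there are none, or their union is the largest one. Accordingly, the part of $\mathcal A(\partial F)$ in the multidegree of $y$ is zero, or is one-dimensional and spanned by the image of $y$.

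Consequently $\mathcal A(F)\to\mathcal A(\partial F)$ is surjective. Its kernel is spanned by the monomials whose support meets every cyclic $F'\supsetneq F$. The components of $F$ are strongly connected, so these $F'$ correspond to the nonempty cyclic sets of $G/F$. Thus the supports in question are exactly the feedback sets of $G/F$. We obtain the key identity
$$\ker\big(\overline{\mathcal A(F)}\to\overline{\mathcal A(\partial F)}\big)=J_{G/F}.\tag{7}$$

For each $F$, choose monomials $y\in\mathcal A^!(F)$ whose images $\bar y$ form a basis of $J_{G/F}$.

**Proposition 4.** *There is an isomorphism of graded sheaves*
$$\Psi:\bigoplus_F\mathcal L_F\otimes_{\mathbb R}J_{G/F}\xrightarrow{\ \sim\ }\mathcal A$$
*that maps $\mathcal L_F\otimes\bar y$ into $y\mathcal A$, and maps $1\otimes\bar y$ to $y$ at $F$.*

*Proof.* Fix $F$. For $F'\subset F$ we construct degree $0$ module maps $\psi_F:\mathcal L_F(F')\to\mathcal A(F')$, compatible with restriction between subsets of $F$. Start with $1\mapsto1$ at $F$ and use descending induction. The inductive step is possible because $\mathcal L_F(F')$ is free and
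$$\mathcal A(F')\to\varprojlim_{F'\subsetneq F''\subset F}\mathcal A(F'')$$
is surjective, by the same monomial argument as above.

If $F''\not\subset F$, the support of $y$ meets the cyclic set $F\cup F''$, and hence meets $F''$. So $y$ restricts to zero at $F''$. Therefore $y\psi_F$, extended by zero, is a morphism of sheaves $\mathcal L_F\to\mathcal A$. Let $\Psi$ be the sum of these morphisms.

We prove by descending induction that $\Psi$ is an isomorphism at $F$. Both modules are free and bounded below in degree, so it suffices to check their reductions. By (L1) and the inductive hypothesis, the reduced summands indexed by $F'\supsetneq F$ together map isomorphically onto $\overline{\mathcal A(\partial F)}$. The remaining reduced summand $J_{G/F}$ maps isomorphically onto the kernel (7). ∎

**Proof of Theorem C.** Let $h_F$ be the Hilbert series of $J_{G/F}$. Reducing Proposition 4 at $F'$ and using (L2) gives
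$$(1-t)^{1-c(F')}=\sum_{F\supset F'}g\big((C_F/C_{F'})^\vee;t\big)\,h_F.$$
By Stanley's convolution identity ([St, §8]; see also [Br, §4]), the inverse of this triangular matrix has entries $(-1)^{\beta(F)-\beta(F')}g(C_F/C_{F'};t)$. Hence
$$h_\emptyset=\sum_F(-1)^{\beta(F)}g(C_F;t)(1-t)^{1-c(F)}.$$
The term $F=\emptyset$ is the Hilbert series of $B_G$, and the theorem follows. ∎

### 3.4. Proof of Theorem 2(b) for $P_G$

Put $I_F=\overline{\mathcal L_F(\emptyset)}$. Proposition 4 gives a decomposition of graded vector spaces
$$B_G=\bigoplus_FI_F\otimes J_{G/F}.\tag{8}$$
The summand $F=\emptyset$ is $J_G$. The summand $F=\Omega$ is $I_\Omega$, which lies in degrees less than $\beta/2$ by (L2).

If $F\ne\Omega$ and $G/F$ has one vertex, then $G/F$ has a loop and $J_{G/F}=0$. Choose a linear form $\lambda\in B_G$ whose image in $B_{G/F}$ is nonzero whenever $G/F$ has at least two vertices. Then $\lambda$ acts injectively on $J_{G/F}$ for every $F\ne\Omega$.

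Lift $\lambda$ to a linear form in the $x_e$. Multiplication by this form is a degree $1$ endomorphism of $\mathcal A$. Give the summand $\mathcal L_F\otimes(J_{G/F})_j$ the *weight* $2j+\beta(F)$. The component of $\lambda$ from $(F,j)$ to $(F',j')$ is a matrix of morphisms $\mathcal L_F\to\mathcal L_{F'}$ of degree $k=j+1-j'$. It changes the weight by
$$2-2k+\beta(F')-\beta(F).$$
By Lemma 3, a nonzero component raises the weight by at most $2$. The components raising it by exactly $2$ have $F=F'$ and are of the form $\mathrm{id}\otimes\lambda_F$. On the reduced module at $F$, multiplication by $\lambda$ preserves the ideal $J_{G/F}$. Hence $\lambda_F$ is multiplication by $\lambda$ on that ideal.

Now let $v\in B_G\setminus J_G$ be homogeneous of degree at least $\beta/2$. Subtract its component in $J_G$. By degree, it has no component in $I_\Omega$. Let $v_w\ne0$ be its component of largest weight $w$. The weight $w+2$ component of $\lambda v$ is $(\mathrm{id}\otimes\lambda)v_w$. This is nonzero and lies in the summands of (8) with $F\neq\emptyset$. So $\lambda v\notin J_G$.

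Thus $\lambda$ is injective on $B_G/J_G$ in all degrees at least $\beta/2$. By §3.1, it is nilpotent on the graded submodule $P_G$. Hence $P_G$ vanishes in those degrees. ∎

### 3.5. Proof of Theorem 2(b) for $Q_G$

Write $\Lambda=\Lambda_\emptyset$, and let $\mathfrak J=\mathcal A^!(\emptyset)\subset\mathbb R[x_e]$ be the monomial ideal of feedback sets. Apply §2.1 to $\mathbb R[x_e]$ with $\varphi_{ab}=\prod_{e:a\to b}x_e$. This gives a module $M^x$ and a surjection $\mu:M^x\to\mathfrak J$.

This surjection is an isomorphism. Indeed, in the multidegree of a monomial $y$, the module $M^x$ is spanned by the elements $(y/\mu[\sigma])[\sigma]$, where $\sigma$ runs over the orders in which all arrows outside the support of $y$ point backwards. If such orders exist, they are the linear extensions of a partial order. Linear extensions are connected by adjacent transpositions, so the relations identify all these spanning elements.

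By base change and Proposition 4,
$$M_G=\overline{\mathfrak J}=\bigoplus_F\overline{\mathcal L_F^!(\emptyset)}\otimes J_{G/F}.\tag{9}$$
The map $\mu$ from (9) to (8) is induced by the inclusions $\mathcal L_F^!(\emptyset)\subset\mathcal L_F(\emptyset)$. It is the identity for $F=\emptyset$, and is zero for $F\neq\emptyset$ by (L1). So $Z_G$ is the sum of the summands with $F\ne\emptyset$.

Let $F\ne\emptyset,\Omega$, and let $y$ be one of the chosen monomials for $F$. Then $G/F$ has at least two vertices. After deleting the support of $y$ it is acyclic, so it has a sink. This sink is a set $\emptyset\ne Y\subsetneq X$, and $y$ is divisible by $x_e$ for every arrow $e$ leaving $Y$.

The support of a monomial in $\mathfrak J\cap(y)$ contains all these arrows, together with feedback sets of the subgraphs induced on $Y$ and on $X\setminus Y$. Such a monomial is therefore divisible by $\mu[\sigma]$ for some order $\sigma$ beginning with $Y$. By Proposition 4, the summand of (9) indexed by $(F,y)$ lies in the image of $\mathfrak J\cap(y)$. Hence it lies in $Z_G\cap M_G^Y\subset Z'_G$.

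It follows that $\overline{\mathcal L^!_\Omega(\emptyset)}$ surjects onto $Q_G$. By (L2) and (L3), its degrees satisfy $\beta/2<D\le\beta$. ∎

### 3.6. Proof of Theorem 2(c)

We treat out-degrees. For in-degrees, use incoming arrows and orders ending with $a$ in what follows.

Introduce a variable $\hbar$, and for $a\in T$ put $c_a=\prod_{b\notin T}(u_a-u_b+\hbar)^{m_{ab}}$. Then $c_a=c(u_a)$ for a single monic polynomial $c$ of degree less than $|T|$. Fix a vertex $o$ and apply Lagrange interpolation to the monic polynomial $c(t)(t-u_o)^{|T|-1-\deg c}$. Comparing leading coefficients gives
$$\Delta_T=\sum_{a\in T}h_a\,c_a\,\Delta_{T\setminus a}\qquad\text{with }h_a\in B_G.\tag{10}$$

Suppose $\Delta_TR\in J'_G$. By cancellation, $\Delta_{T\setminus a}R\in J(X\setminus a)$ for each $a\in T$. At $\hbar=0$, orders beginning with $a$ give $c_aJ(X\setminus a)\subset J_G$. So (10) yields $\Delta_TR\in J_G$, which is the first assertion.

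For the second, substitute $x_e\mapsto u_e+\hbar$. This maps $\Lambda$ onto $\mathbb R[\hbar]$ and identifies $\mathbb R[x_e]\otimes_\Lambda\mathbb R[\hbar]$ with $B_G[\hbar]$. Let $J^\hbar$ be the image of $\mathfrak J$. We claim that the surjection
$$\mathfrak J\otimes_\Lambda\mathbb R[\hbar]\to J^\hbar$$
is an isomorphism.

By Proposition 4 and (L3), $\mathfrak J$ is free over $\Lambda$, so the source has no $\hbar$-torsion. The element $\prod_\gamma\sum_{e\in\gamma}x_e$, where $\gamma$ runs over the simple oriented cycles, lies in $\Lambda\cap\mathfrak J$. Its image is a nonzero multiple of a power of $\hbar$. Hence the map is an isomorphism after inverting $\hbar$, and the claim follows. By (9) we get, equivariantly for permutations of $T$,
$$M_G=J^\hbar/\hbar J^\hbar,\qquad Z_G=\big(J^\hbar\cap\hbar B_G[\hbar]\big)/\hbar J^\hbar.$$

By averaging, an antisymmetric element of $Q_G$ has an antisymmetric representative in $J^\hbar\cap\hbar B_G[\hbar]$. This has the form $\hbar\Delta_TR$. By cancellation as before, $\hbar c_a\Delta_{T\setminus a}R$ lies in the subideal of $J^\hbar$ generated by the orders beginning with $a$. It therefore represents an element of $Z_G\cap M_G^{\{a\}}$. By (10), $\hbar\Delta_TR$ represents an element of $Z'_G$. ∎

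## 4. Proofs of Theorems A and B

Suppose $G_p$ is strongly connected but (1) fails at $v$. Then $m_{vv}=0$, and the set $T$ of indices lying over $v$ satisfies the hypotheses of Theorem 2(c).

### Proof of Theorem A

For a configuration $p$ on $Y\subset X$, put $r=\lfloor(N-|Y|)/2\rfloor$. This is the largest integer less than $\beta(p)/2$. Since $\deg\Delta_p=\sum_v\binom{d_v}2$, we have $r=\rho(p)+\deg\Delta_p$. Also $A_X/\mathfrak m^{r+1}A_X=(B_{G_p}/\mathfrak m^{r+1})\otimes E$. So $(\mathrm W_p)$ is equivalent to
$$\Delta_pR\in(J_{G_p}+\mathfrak m^{r+1})A_X.\tag{11}$$

*Necessity.* If $R\in S$, then $\Delta_XR\in J_X\subset J_{G_p}A_X$. By (4), $\Delta_YR\in J_{G_p}A_X$. The quotient $\Delta_Y/\Delta_p$ is a unit modulo $\mathfrak mA_X$, and hence modulo $\mathfrak m^{r+1}A_X$. This gives (11).

*Sufficiency.* We use induction on $|X|$; the case $|X|\le1$ is trivial. Let $R$ satisfy all the conditions. The coefficients of $R$ with respect to any one variable also satisfy them, so they lie in $S$ by induction. By Lemma 1, $\Delta_XR\in J'_X$.

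Let $p$ be a closed point of $\operatorname{Spec}A_X$, with local ring $\mathcal O$, and let $G=G_p$. By (5), $\Delta_XR\in J'_G\mathcal O$. We claim that $\Delta_XR\in J_G\mathcal O$.

- If $G$ is not strongly connected, this follows from Theorem 2(a).
- If $G$ is strongly connected but (1) fails, then $\Delta_T$ divides $\Delta_X$. The claim follows from Theorem 2(c) and flatness.
- If $p$ is admissible, Theorem 2(b) gives $J'_G\cap(J_G+\mathfrak m^{r+1})=J_G$. The claim follows from (11) and flatness, since $\Delta_p$ divides $\Delta_X$.

So $\Delta_XR$ lies in $J_X$ locally at every closed point, and hence globally. By Lemma 1, $R\in S$. ∎

### Proof of Theorem B

By (5) and Theorem 2(a), $P_X$ and $Q_X$ are supported on the lines $L_p$ with $G_p$ strongly connected. These lines are disjoint and finite in number. Choose one point $p$ on each. By Theorem 2(b), the modules $P_{G_p}\otimes A_X$ and $Q_{G_p}\otimes A_X$ are supported on $L_p$, where $\eta$ is invertible. Hence (5) gives
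$$P_X\cong\bigoplus_pP_{G_p}\otimes_{B_{G_p}}A_X,\qquad Q_X\cong\bigoplus_pQ_{G_p}\otimes_{B_{G_p}}A_X,\tag{12}$$
where the second isomorphism is induced by the maps $\theta_p$.

Let $\bar u$ be the average of the $u_a$. Since $\mathfrak m$ acts nilpotently on $Q_{G_p}$, the summand of $Q_X$ at $p$ equals $Q_{G_p}\otimes_{\mathbb Q}\mathbb K[\bar u^{\pm1}]$.

Let $w\in\mathfrak S$ fix $p$. Then $w\eta_{ab}=\pm\eta_{wa,wb}$, with the same sign as in $w\epsilon_{ab}=\pm\epsilon_{wa,wb}$. The product of these signs over all unordered pairs is $\operatorname{sgn}w$. Therefore
$$w\,\theta_p(\xi)=\operatorname{sgn}(w)\,\theta_p(w\xi).$$
So only the part of $Q_{G_p}$ that is antisymmetric under the stabilizer of $p$ can contribute to $(Q_X)_{\mathfrak S}=K_{\mathbf n}/K'_{\mathbf n}$. By Theorem 2(c), this part is zero unless $p$ is admissible.

For admissible $p$, Theorem 2(b) shows that $Q_{G_p}$ is spanned by the classes $\sum s_\sigma[\sigma]$ of the syzygies in Theorem B. The images in $\widetilde U$ of the monomial multiples of $\theta_p(\sum s_\sigma[\sigma])$ are exactly the coefficients of (3). These coefficients therefore lie in $K_{\mathbf n}$ and span it modulo $K'_{\mathbf n}$. Since $K$ is zero in lengths at most $1$, induction on the length completes the proof. ∎

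## 5. Proof of Theorem D

### 5.1. The configuration

For $i\in\mathbb Z/2m$ and $h\in\mathbb Z$, let $(i,h)$ denote the vertex of the covering quiver with colour $i$ and coordinate $(q\kappa)^{-(s_1+\dots+s_i)}q^{2h}$. This is well defined because $\sum s_i=0$. These vertices are distinct, and the arrows between them are
$$(i-1,h)\to(i,h),\qquad(i,h)\to(i-1,h-s_i),\qquad(i,h)\to(i,h+s_i)\ \text{ if }s_i=s_{i+1}.$$
Let $p$ consist of the vertices $(i,h)$ with $1\le h\le k$, each taken once, and let $G=G_p$. The arrows of the first kind, which we call *horizontal*, make each level $h$ an oriented cycle.

Consider the arrows between levels $h$ and $h+1$. The one coming from column $i+1$ enters column $i$ at the lower vertex if $s_{i+1}=1$, and at the upper vertex otherwise. The one going to column $i-1$ leaves from the upper vertex if $s_i=1$, and from the lower vertex otherwise. Entry and exit differ exactly when $s_i=s_{i+1}$, and then an arrow of the third kind leads from the entry to the exit.

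These arrows thus form one simple cycle of length $2\ell$, which alternates between the two levels and runs against the horizontal direction. Write it as
$$a_j\to b_j\to a_{j-1}\qquad(j\in\mathbb Z/\ell).$$
Here the $a_j$ lie in cyclic order on level $h$, and the $b_j$ lie in cyclic order on level $h+1$. Note that $\ell\ge m\ge2$.

So $G$ is strongly connected, with $2mk$ vertices and $2mk+2\ell(k-1)$ arrows. Hence $p$ is admissible and $\rho:=\rho(p)=\ell(k-1)$.

For each $h<k$ and each $j$, follow level $h$ from $a_{j-1}$ to $a_j$ and return through $b_j$. Together with the top level, this gives $\rho+1$ arrow-disjoint oriented cycles. Every feedback set therefore has more than $\rho$ elements, so
$$J_G\subset\mathfrak m^{\rho+1}.\tag{13}$$

### 5.2. An element of $J'_G$ of degree $\rho$

For each $h<k$, define
$$\Theta_h=\prod_{j=1}^\ell(u_{a_j}-u_{b_j})-\prod_{j=1}^\ell(u_{a_j}-u_{b_{j+1}}),\qquad\text{and put}\qquad\Theta=\prod_{h=1}^{k-1}\Theta_h.$$
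Since $\ell\ge2$, the polynomial $\Theta$ is nonzero. It has degree $\rho$, so $\Theta\notin J_G$ by (13).

**Lemma 5.** $\Theta\in J'_G$.

*Proof.* Let $e$ and $e'$ be horizontal arrows on levels $h$ and $h+1$. Rotate the labels so that $e$ lies between $a_\ell$ and $a_1$. Let $e'$ lie between $b_j$ and $b_{j+1}$, where $1\le j\le\ell$. Put
$$D(e,e')=\{b_{i+1}\to a_i:1\le i<j\}\cup\{a_i\to b_i:j<i\le\ell\}.$$

*Step 1. For any choice of one horizontal arrow $e_h$ on each level, the set*
$$\Phi=\{e_1,\dots,e_k\}\cup\bigcup_{h<k}D(e_h,e_{h+1})$$
*is a feedback set.*

After $\Phi$ is deleted, each level is a directed path and so is totally ordered. We show by descending induction on $h$ that a nontrivial walk in levels at least $h$, with both ends on level $h$, ends strictly later than it starts. This is clear for $h=k$.

For $h<k$, it suffices to treat a single excursion above level $h$. In the labels above, the excursion leaves from some $a_i$ with $i\le j$ and returns to some $a_{i'}$ with $i'\ge j$. Since $a_1<\dots<a_\ell$, it moves strictly forward unless $i=i'=j$. In that case it contains a walk from $b_j$ to $b_{j+1}$ in levels at least $h+1$. But $b_{j+1}<b_j$, which contradicts the inductive hypothesis.

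Applying this to the lowest level of a supposed oriented cycle proves Step 1.

*Step 2. Expansion of $\Theta$.* Abbreviate $u_a-u_b$ to $(a,b)$. Telescoping in two ways gives
$$\Theta_h=\sum_{j=1}^\ell(b_{j+1},b_j)\prod_{i<j}(a_i,b_{i+1})\prod_{i>j}(a_i,b_i)=\sum_{j=1}^\ell(a_j,a_{j-1})\prod_{i<j}(a_i,b_i)\prod_{i>j}(a_{i-1},b_i).$$
Up to sign, each of $(b_{j+1},b_j)$ and $(a_j,a_{j-1})$ is the sum of the forms $u_e$ along the corresponding horizontal segment. The first expression, with $e$ between $a_\ell$ and $a_1$, and the second, with $e'$ between $b_\ell$ and $b_1$, therefore give
$$\Theta_h=\sum_{e'}\pm u_{e'}u_{D(e,e')}\quad\text{for each fixed }e,\qquad\Theta_h=\sum_e\pm u_eu_{D(e,e')}\quad\text{for each fixed }e'.$$

Given a vertex $a$ on level $h_0$, choose a horizontal arrow $e_{h_0}$ incident to $a$. Expand $\Theta_{h_0},\Theta_{h_0+1},\dots$ successively by the first formula, and $\Theta_{h_0-1},\Theta_{h_0-2},\dots$ by the second. This writes $\Theta$ as a signed sum of products $u_{\Phi\setminus e_{h_0}}$, with $\Phi$ as in Step 1.

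Each set $\Phi\setminus e_{h_0}$ meets every oriented cycle avoiding $a$. Hence $\Theta\in J(X\setminus a)$ for every $a$, which means $\Theta\in J'_G$. ∎

### 5.3. The global element

Let $X$ be the coloured set underlying $p$. If $w\in\mathfrak S$ preserves $L_p$, then $wp=cp$, where $c$ is both a root of unity and a power of $q^2$. So $c=1$ and $w=1$. Thus the lines $wL_p$ are pairwise distinct.

Take the class of $\Theta$ in the summand of $P_X$ at $p$ in (12). Lift it to $J'_X$ and take the signed sum of its $\mathfrak S$-translates. The result has the form $\Delta_XR$ with $R\in V_{\mathbf n}$, and it has three properties:

1. $\Delta_XR\in J'_X$.
2. $\Delta_XR\in J_X$ locally away from the lines $wL_p$.
3. $\Delta_XR\equiv\Theta\pmod{J_X}$ locally along $L_p$.

By property 1 and the necessity argument in Theorem A, $R$ satisfies every wheel condition in fewer than $|X|$ variables. For a configuration $p'$ on all of $X$, condition (11) is local along $L_{p'}$. So by property 2, $R$ satisfies $(\mathrm W_{p'})$ unless $L_{p'}$ is one of the lines $wL_p$.

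The polynomial $\Delta_X$ vanishes nowhere on $L_p$. By property 3 and (13), the Taylor terms of $R$ at $p$ satisfy $R_j=0$ for $j<\rho$ and $R_\rho\ne0$. So, by (13) again, exactly the condition of order $\rho$ fails, and $R\notin S$.

It remains to show that $K_{\mathbf n}\ne K'_{\mathbf n}$. Define $\langle e_{i_1,k_1}\cdots e_{i_n,k_n},R\rangle$ to be the constant term of
$$z_1^{k_1}\cdots z_n^{k_n}\,R\Big/\prod_{a<b}\zeta_{i_bi_a}(z_b/z_a),\qquad\text{expanded in }|z_1|\gg\dots\gg|z_n|.$$
By [N1, Theorem 1.2], this is a pairing $\widetilde U\otimes V\to\mathbb K$ with $K^\perp=S$. (The positive and negative shuffle algebras of [N1] are the same subspace of $V$.)

Let $\phi\in K$ occupy a proper subset $Y$ of the variables in a product $\xi\phi\xi'$ of degree $\mathbf n$. By property 1, (4) and Lemma 1, the coefficients of $R$ with respect to the variables outside $Y$ lie in $S$. Expanding the $\zeta$-factors that involve those outside variables multiplies these coefficients by symmetric Laurent polynomials in the variables of $Y$. By Lemma 1, this preserves $S$. Hence $\langle\xi\phi\xi',R\rangle=0$.

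Thus $R$ annihilates $K'_{\mathbf n}$. Since $R\notin S$, it does not annihilate $K_{\mathbf n}$. ∎
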